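\documentclass{amsart}
\title{Borel's Conjecture and Kurepa trees in a Mathias extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{proposition}[theorem]{{\bf Proposition}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{problem}{{\bf Problem}}

\newcommand{\poset}{{\mathbb P}}
\newcommand{\mathias}{{\mathbb M}}
\newcommand{\BC}{{\sf BC}}
\newcommand{\KH}{{\sf KH}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\changarrow}{\twoheadrightarrow}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galvin and Scheepers that Borel's
Conjecture is consistent with $2^{\aleph_1}=\aleph_2$ and the failure of
Kurepa's Hypothesis. The model is obtained by iterating Mathias forcing, and
nothing else, up to an inaccessible cardinal. For their generalization
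$\BC_\lambda$ of Borel's Conjecture to topological groups this gives:
\begin{enumerate}
\item $\BC_{\aleph_1}$ is equiconsistent with an inaccessible cardinal. The
      earlier proof needed a 1-inaccessible cardinal.
\item Infinitely many inaccessible cardinals suffice for the consistency of
      $(\forall n<\omega)\BC_{\aleph_n}+\neg\BC_{\aleph_\omega}$.
\item The same iteration yields their consistency results for
      $\BC_{\aleph_\omega}$, and for $\BC_\lambda$ at a proper class of
      cardinals of countable cofinality.
\end{enumerate}
\end{abstract}

\maketitle

A subset of a metric space has \emph{strong measure zero} if, however positive
numbers $\epsilon_n$ are prescribed, it can be covered by sets $U_n$,
$n<\omega$, with $U_n$ of diameter at most $\epsilon_n$. \emph{Borel's
Conjecture} $\BC$ says that on the real line only countable sets have this
property \cite{Borel}. Laver \cite{Laver} proved it consistent. An
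\emph{$\omega_1$-tree} is a tree of height $\omega_1$ with countable levels, and
a \emph{branch} is a chain meeting every level. \emph{Kurepa's Hypothesis} $\KH$
says that some $\omega_1$-tree has more than $\aleph_1$ branches. Silver
\cite{Silver} made it fail by collapsing an inaccessible cardinal, but his model
satisfies the Continuum Hypothesis and so refutes $\BC$.

The work of Galvin and Scheepers \cite{GS} on topological groups calls for $\BC$
and $\neg\KH$ in one model. Their main construction gives the consistency of
$\BC+\neg\KH+2^{\aleph_1}=\aleph_2$ from a \emph{1-inaccessible} cardinal, that
is, an inaccessible limit of inaccessibles. Each step of their iteration
collapses a fresh inaccessible, specializes a tree without adding reals, and then
adds a Mathias real. The tree is chosen by a bookkeeping function, and it is
specialized so that later steps cannot give it new branches. Scheepers
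\cite{Scheepers} records that it was not known whether the 1-inaccessible
cardinal is necessary.

We show that the collapses, the specializations and the bookkeeping can all be
deleted, because an iteration of Mathias forcing never adds a branch to an
$\omega_1$-tree. One inaccessible cardinal is then enough (Theorem \ref{main}),
and this is optimal. The general preservation theorem for the Laver property,
used in \cite{GS}, is not needed either.

The ingredients are classical, and our contribution is to see that they suffice.
Counting branches in an intermediate model is Silver's method. The limit step of
Lemma \ref{branches} is a special case of a preservation theorem of Shelah
(\cite[III.8.5]{Shelah}; see also \cite{FS, KM}), for which we give a direct
fusion proof. Lemmas \ref{slalom} and \ref{escape} are Laver's argument for
$\BC$, as adapted to Mathias forcing by Baumgartner \cite[\S9]{Baumgartner}; we
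prove them in full. Iterating a forcing for adding a real up to a large cardinal,
in order to control trees, goes back to Baumgartner and Laver \cite{BL}.

Section 1 recalls the link between groups and trees. Section 2 proves three
lemmas on Mathias forcing. The main theorem is proved from these lemmas in
Section 3.1, and the rest of Section 3 treats groups of larger weight.

All groups are Hausdorff. Following Guran, a group is \emph{$\aleph_0$-bounded}
if each neighborhood of the identity has countably many left translates covering
the group. Our statements about groups use two known theorems.

\begin{theorem}[Guran \cite{Guran}; see \cite{Tkachenko}]\label{guran}
An $\aleph_0$-bounded group of infinite weight $\lambda$ is isomorphic, as a
topological group, to a subgroup of a product of $\lambda$ second countable
groups.
\end{theorem}

\begin{theorem}[Carlson \cite{Carlson}]\label{carlson}
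Under $\BC$, all metric spaces of strong measure zero are countable.
\end{theorem}

\section{Rothberger boundedness and Kurepa trees}

A subset $X$ of a topological group is \emph{Rothberger bounded} if for any
neighborhoods $U_n$, $n<\omega$, of the identity there are group elements $g_n$
with $X\subseteq\bigcup_n g_nU_n$. For an infinite cardinal $\lambda$, the
statement $\BC_\lambda$ says that an $\aleph_0$-bounded group of weight $\lambda$
has no Rothberger bounded subset of size greater than $\lambda$.

Call a set $X$ of functions on $\lambda$ \emph{thin} if
$X\res C=\{x\res C:x\in X\}$ is countable for each countable
$C\subseteq\lambda$. The observations in this section are from \cite{GS}.

\begin{proposition}\label{thin} Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If $\BC$ holds and all thin sets of functions on $\lambda$ have size at
      most $\lambda$, then $\BC_\lambda$ holds.
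\item If $\BC_\lambda$ holds, then all thin subsets of ${}^\lambda2$ have size at
      most $\lambda$.
\end{enumerate}
\end{proposition}
{\flushleft{\bf Proof:}} (1) By Theorem \ref{guran} it is enough to consider a
Rothberger bounded $X\subseteq\prod_{\xi<\lambda}G_\xi$ with each $G_\xi$ second
countable. For countable $C$, the projection $X\res C$ is Rothberger bounded in
$\prod_{\xi\in C}G_\xi$. This group has a compatible left-invariant metric, by
the Birkhoff--Kakutani theorem, and in that metric $X\res C$ has strong measure
zero. By Theorem \ref{carlson}, $X$ is thin.

(2) The group ${}^\lambda2$ is compact and has weight $\lambda$. Let $X$ be a
nonempty thin subset. Given basic neighborhoods $U_n$ of the identity, let $C$ be
the countable set of coordinates they restrict, and choose $x_n\in X$ with
$X\res C=\{x_n\res C:n<\omega\}$. The sets $x_n+U_n$ cover $X$, so $X$ is
Rothberger bounded. $\Box$

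\begin{corollary}\label{link}
$\BC+\neg\KH$ implies $\BC_{\aleph_0}+\BC_{\aleph_1}$, and $\BC_{\aleph_1}$
implies $\neg\KH$.
\end{corollary}
{\flushleft{\bf Proof:}} A thin set of functions on $\omega$ is countable. The
members of a thin set of functions on $\omega_1$ give distinct branches of the
$\omega_1$-tree of their proper initial segments. Conversely, the characteristic
functions of the branches of an $\omega_1$-tree form a thin set. $\Box$

\section{Iterated Mathias forcing}

Mathias forcing $\mathias$ consists of the pairs $(s,A)$ of a finite
\emph{stem} $s\subseteq\omega$ and an infinite $A\subseteq\omega$ lying above
$s$. We put $(t,B)\le(s,A)$ if $s\subseteq t\subseteq s\cup A$ and
$B\subseteq A$. If moreover $t=s$ and $B$ contains the $n$ least elements of $A$,
we write $(t,B)\le_n(s,A)$. The generic real $r$ is the union of the stems in the
generic filter, and $r(0)<r(1)<\cdots$ are its elements. The filter consists of
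the $(s,A)$ with $s\subseteq r\subseteq s\cup A$. We use two basic properties of
$\mathias$ \cite{Mathias}.
\begin{itemize}
\item[(M1)] For each $(s,A)$ and each sentence of the forcing language, some
      $(s,B)\le(s,A)$ decides the sentence. Hence the same is true of a name for
      an element of a given finite set.
\item[(M2)] $\mathias$ is equivalent to the countably closed forcing
      $\mathcal P(\omega)/{\rm fin}$, which adds an ultrafilter $\mathcal U$,
      followed by $\mathias_{\mathcal U}=\{(s,A)\in\mathias:A\in\mathcal U\}$.
\end{itemize}

Let $\poset_\gamma$ be the countable support iteration of $\mathias$ of length
$\gamma$. For a generic filter $G$, let $G_\beta$ be its restriction to
$\poset_\beta$, and let $r_\beta$ be the real added at coordinate $\beta$. For
finite $F\subseteq\gamma$, the transitive relation $q\le_{F,n}p$ means that
$q\le p$ and that $q\res\beta$ forces $q(\beta)\le_np(\beta)$ for each
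$\beta\in F$. We assume the following general facts about such iterations; see
\cite[\S\S2, 5, 7]{Baumgartner} and \cite[Chapter III]{Shelah}.
\begin{itemize}
\item[(I1)] $\poset_\gamma$ is proper. For $\beta<\gamma$, the model $V[G]$ is an
      extension of $V[G_\beta]$ by a countable support iteration of Mathias
      forcing, the \emph{tail}.
\item[(I2)] (Fusion.) If $p_{n+1}\le_{F_n,n}p_n$ for all $n$, where the finite
      sets $F_n$ increase and their union contains the support of every $p_n$,
      then the $p_n$ have a lower bound.
\item[(I3)] If $p$ forces $\tau\in V$, then for any $F$ and $n$ there are
      $q\le_{F,n}p$ and a countable set $E$ such that $q$ forces $\tau\in E$.
\item[(I4)] If $F\subseteq\beta\le\gamma$, and $p\res\beta$ forces that some
      extension of $p\res[\beta,\gamma)$ in the tail forces $\varphi$, then for
      any $n$ some $q\le_{F,n}p$ forces $\varphi$.
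\item[(I5)] If $\kappa$ is inaccessible then, up to passing to dense subsets,
      $|\poset_\alpha|<\kappa$ for $\alpha<\kappa$, and $\poset_\kappa$ has size
      $\kappa$ and the $\kappa$-chain condition.
\end{itemize}
Item (I4) is a consequence of (I3): take a $\poset_\beta$-name for the extension,
use (I3) to confine its support to a countable set in $V$, and read it coordinate
by coordinate.

\subsection{Branches}

The $\eta$-th level of a tree $T$ is denoted $T_\eta$. Recall Silver's lemma that
a countably closed forcing adds no branch to an $\omega_1$-tree
(\cite{Silver}, \cite[\S VIII.3]{Kunen}).

\begin{lemma}\label{branches}
For every $\gamma$, the forcing $\poset_\gamma$ adds no branch to any
$\omega_1$-tree $T\in V$.
\end{lemma}
{\flushleft{\bf Proof:}} We use induction on $\gamma$, the case $\gamma=0$ being
trivial. As $\omega_1$ is preserved, $T$ is an $\omega_1$-tree in all the models
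considered.

{\flushleft\underline{$\gamma$ a successor:}} By (M2) and Silver's lemma we need
only check that $\mathias_{\mathcal U}$ adds no branch. Let $\dot b$ name a
downward closed chain in $T$. For each stem $s$, let $b_s$ be the set of nodes
forced into $\dot b$ by some condition with stem $s$. Conditions of
$\mathias_{\mathcal U}$ with the same stem are compatible, so $b_s$ is a downward
closed chain. The value $b$ of $\dot b$ is covered by the countably many $b_s$.
If $b$ is a branch, then some $b\cap b_s$ is uncountable, and so $b=b_s$ is not
new.

{\flushleft\underline{$\gamma$ a limit:}} Suppose $p$ forces that $\dot b$ is a
branch not in $V$. By the induction hypothesis, $p$ forces
$\dot b\notin V[G_\beta]$ for all $\beta<\gamma$. We claim:
\begin{itemize}
\item[$(*)$] Given $q\le p$, a finite $F\subseteq\gamma$ and $n<\omega$, there is
      $\eta<\omega_1$ such that for each $t\in T_\eta$ some $q'\le_{F,n}q$ forces
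      $t\notin\dot b$.
\end{itemize}
Choose $\beta<\gamma$ with $F\subseteq\beta$. In $V[G_\beta]$, where
$q\res\beta\in G_\beta$, consider the nodes which $q\res[\beta,\gamma)$ forces
into $\dot b$. Their heights are bounded below $\omega_1$, since otherwise they
would determine $\dot b$ in $V[G_\beta]$. By (I3), after a $\le_{F,n}$-extension
of $q\res\beta$, a single $\eta<\omega_1$ is forced to exceed all these heights.
Then for each $t\in T_\eta$ it is forced that some extension of
$q\res[\beta,\gamma)$ forces $t\notin\dot b$. Now (I4) gives $(*)$.

Take a countable elementary submodel $M$ of a large $H(\theta)$ containing $T$,
$p$, $\dot b$ and the iteration. Put $\delta=M\cap\omega_1$, list $T_\delta$ as
$\{t_n:n<\omega\}$, and write $M\cap\gamma$ as an increasing union of finite sets
$F_n$. Let $p_0=p$. Given $p_n\in M$, choose $\eta\in M$ as in $(*)$ for $p_n$,
$F_n$ and $n$. Since $T_\eta$ is countable, the predecessor of $t_n$ in $T_\eta$
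belongs to $M$. So there is $p_{n+1}\le_{F_n,n}p_n$ in $M$ which forces that
predecessor, and hence $t_n$, out of $\dot b$. The supports of the $p_n$ are
subsets of $M$, so (I2) gives a lower bound. It forces
$\dot b\cap T_\delta=\emptyset$, a contradiction. $\Box$

\subsection{Strong measure zero sets}

As usual we treat $\BC$ in the Cantor space ${}^\omega2$, where it is equivalent
to $\BC$ on the line. If $X\subseteq{}^\omega2$ has strong measure zero and
$f\in{}^\omega\omega$, then there are $\sigma_n\in{}^{f(n)}2$ such that each
$x\in X$ extends infinitely many $\sigma_n$: split $\omega$ into infinitely many
infinite sets and apply the definition to each. See \cite[\S8.1]{BJ}.

\begin{lemma}[Laver, Baumgartner]\label{slalom}
Let $(K_n:n<\omega)\in V$ be a sequence of finite sets. For each
$\sigma\in\prod_nK_n$ in a $\poset_\gamma$-extension there is
$(S_n:n<\omega)\in V$ with $\sigma_n\in S_n\subseteq K_n$ and
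$|S_n|\le2^{n^2}$ for all $n$.
\end{lemma}
{\flushleft{\bf Proof:}} It suffices to prove the following, since we can apply
it to $\dot\sigma_n$ at step $n$ of a fusion with $|F_n|\le n$.
\begin{itemize}
\item[$(**)$] If $K$ is finite and $p$ forces $\tau\in K$, then for any $F$ and
      $n$ there are $q\le_{F,n}p$ and $S\subseteq K$ with $|S|\le2^{n|F|}$ such
      that $q$ forces $\tau\in S$.
\end{itemize}
We use induction on $|F|$, for all $\gamma$ and $K$ at once. If $F=\emptyset$,
decide $\tau$. Otherwise let $\beta=\max F$. In $V[G_{\beta+1}]$ some extension
of the tail of $p$ decides $\tau$. So by (I4) we may assume that $\tau$ is a
$\poset_{\beta+1}$-name.

Work in $V[G_\beta]$. Let $p(\beta)=(s,A)$, and let $a$ consist of the $n$ least
elements of $A$. By $2^n$ uses of (M1), find $B\subseteq A\setminus a$ such that
$(s\cup u,B)$ decides $\tau$ for every $u\subseteq a$. Then
$(s,a\cup B)\le_n(s,A)$ forces $\tau$ into a set $S'\subseteq K$ of size at most
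$2^n$. Back in $V$, put a name for $(s,a\cup B)$ at coordinate $\beta$. Apply the
induction hypothesis to $p\res\beta$, $F\setminus\{\beta\}$ and a name for $S'$,
which is an element of the finite set $[K]^{\le2^n}$. This leaves at most
$2^{n(|F|-1)}$ candidates for $S'$, and we let $S$ be their union. $\Box$

\begin{lemma}[Laver, Baumgartner]\label{escape}
Let $X\subseteq{}^\omega2$ be uncountable in $V$, and let $r$ be a Mathias real
over $V$. Suppose $(S_n:n<\omega)\in V[r]$, where $S_n\subseteq{}^{r(n)}2$ and
$|S_n|\le2^{n^2}$. Then some $x\in X$ has $x\res r(n)\notin S_n$ for all but
finitely many $n$.
\end{lemma}
{\flushleft{\bf Proof:}} Let $(s,A_0)$ force that the names $\dot S_n$ are as
described. Recursively put $a_i=\min A_i$, and use (M1) to choose an infinite
$A_{i+1}\subseteq A_i\setminus\{a_i\}$ such that $(t,A_{i+1})$ decides
$\dot S_{|t|-1}$ whenever
$s\cup\{a_i\}\subseteq t\subseteq s\cup\{a_0,\dots,a_i\}$. This is possible
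because the stem $t$ forces $\dot r(|t|-1)=a_i$, which leaves finitely many
values. Call the decided value $S_t$.

Let $\mathcal D$ be a nonprincipal ultrafilter on $B=\{a_i:i<\omega\}$. For
$x\in{}^\omega2$ and finite $t$ with $s\subseteq t\subseteq s\cup B$, put
\[
  B(t,x)=\{k\in B: k\mbox{ lies above }t\mbox{ and }x\res k\in S_{t\cup\{k\}}\}.
\]
For fixed $t$, at most $2^{|t|^2}$ points $x$ have $B(t,x)\in\mathcal D$. Indeed,
any finitely many such points have, for some large $k$, distinct restrictions all
lying in $S_{t\cup\{k\}}$. As $X$ is uncountable, we can fix $x\in X$ with
$B(t,x)\notin\mathcal D$ for all $t$. Choose $c_0<c_1<\cdots$ in $B$ so that
$c_i\notin B(t,x)$ whenever $s\subseteq t\subseteq s\cup\{c_j:j<i\}$.

Suppose the generic filter contains $(s,\{c_i:i<\omega\})$. For $n\ge|s|$, put
$t=\{r(j):j<n\}$ and $k=r(n)$. Then $S_n=S_{t\cup\{k\}}$ and $k\notin B(t,x)$, so
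$x\res r(n)\notin S_n$. The lemma follows by density. $\Box$

\section{Consistency results}

\subsection{Consistency of $\BC_{\aleph_0}+\BC_{\aleph_1}$}

\begin{theorem}\label{main}
If $\kappa$ is inaccessible, then $\poset_\kappa$ forces
\[
  \BC\;+\;\neg\KH\;+\;2^{\aleph_0}=2^{\aleph_1}=\aleph_2=\kappa.
\]
\end{theorem}
{\flushleft{\bf Proof:}} Let $G$ be generic. By (I1) and (I5), $\omega_1$ and
$\kappa$ are preserved, $\kappa$ is inaccessible in $V[G_\alpha]$ for
$\alpha<\kappa$, and each subset of $\omega_1$ in $V[G]$ lies in one of these
models. The reals $r_\alpha$ are distinct, so $2^{\aleph_0}=2^{\aleph_1}=\kappa$
in $V[G]$.

{\flushleft\underline{$\kappa=\aleph_2$:}} Fix $\alpha<\kappa$, and for
$\xi<\omega_1$ put $z_\xi=\{n:0\in r_{\alpha+\omega\cdot\xi+n}\}$. The support of
a condition misses one of these $\omega_1$ blocks of coordinates, and on that
block we may prescribe $z_\xi$ at will. By density, each subset of $\omega$ in
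$V[G_\alpha]$ is some $z_\xi$. This applies to the $r_\beta$ with $\beta<\alpha$,
so $|\alpha|\le\aleph_1$ in $V[G]$.

{\flushleft\underline{$\neg\KH$:}} Up to isomorphism, an $\omega_1$-tree of
$V[G]$ belongs to some $V[G_\alpha]$ with $\alpha<\kappa$. There it is an
$\omega_1$-tree with fewer than $\kappa$ branches. By Lemma \ref{branches},
applied in $V[G_\alpha]$, it has no other branches in $V[G]$. So it has at most
$\aleph_1$ branches in $V[G]$.

{\flushleft\underline{$\BC$:}} Let $X\subseteq{}^\omega2$ have size $\aleph_1$ in
$V[G]$, and choose $\alpha<\kappa$ with $X\in V[G_\alpha]$. Consider any sequence
of strings $\sigma_n\in{}^{r_\alpha(n)}2$ in $V[G]$. Lemma \ref{slalom}, applied
in $V[G_{\alpha+1}]$, gives a sequence $(S_n:n<\omega)$ in that model with
$\sigma_n\in S_n\subseteq{}^{r_\alpha(n)}2$ and $|S_n|\le2^{n^2}$. By Lemma
\ref{escape}, applied in $V[G_\alpha]$, some $x\in X$ extends only finitely many
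$\sigma_n$. So $X$ does not have strong measure zero, and neither does any set
containing it. $\Box$

\begin{corollary}\label{equi} Over {\sf ZFC} the following are equiconsistent:
\begin{enumerate}
\item There is an inaccessible cardinal.
\item $\BC+\neg\KH+2^{\aleph_1}=\aleph_2$.
\item $\BC_{\aleph_0}+\BC_{\aleph_1}$.
\item $\BC_{\aleph_1}$.
\end{enumerate}
\end{corollary}
{\flushleft{\bf Proof:}} Theorem \ref{main} leads from (1) to (2). By Corollary
\ref{link}, (2) implies (3), and (4) implies $\neg\KH$. By a theorem of Solovay,
$\neg\KH$ implies that $\omega_2$ is inaccessible in $L$ (see \cite{Devlin}).
$\Box$

\medskip
This completes the proof of the main theorem. The three remaining consistency
results in the abstract of \cite{GS} follow from it along the lines of that
paper, as we now check.

\subsection{Consistency of a first failure at $\aleph_\omega$}

We quote two facts. The first is Silver's theorem: if $\mu$ is a successor
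cardinal and $\nu>\mu$ is inaccessible, then the Levy collapse
${\rm Col}(\mu,{<}\nu)$ forces that $\nu=\mu^+$ and that trees of height $\mu$
with levels of size less than $\mu$ have at most $\mu$ branches \cite{Silver}.
The second is that in $L$, for each uncountable cardinal $\lambda$ of countable
cofinality, ${}^\lambda2$ has a thin subset of size $\lambda^+$
(\cite[\S VII.3 and its exercises]{Devlin}, \cite[Chapter 7]{Todorcevic}).

\begin{corollary}
$(\forall n<\omega)\BC_{\aleph_n}+\neg\BC_{\aleph_\omega}$ is consistent relative
to the existence of infinitely many inaccessible cardinals.
\end{corollary}
{\flushleft{\bf Proof:}} Start in $L$ with inaccessibles
$\kappa_0<\kappa_1<\cdots$ and their supremum $\lambda$. Force with
$\poset_{\kappa_0}$, and then with the full support iteration of the collapses
${\rm Col}(\kappa_n,{<}\kappa_{n+1})$. From stage $n$ onward this iteration is
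${<}\kappa_n$-closed. So $\kappa_n$ becomes $\aleph_{n+2}$, the statements $\BC$
and $\neg\KH$ persist, and so does the conclusion of Silver's theorem at each
$\kappa_n$. By induction on $m$, a thin set of functions on $\aleph_m$ has size
at most $\aleph_m$: for $m>0$ its proper initial segments form a tree with levels
of size at most $\aleph_{m-1}$. Proposition \ref{thin}(1) gives $\BC_{\aleph_m}$.

For each $n$, the whole forcing is one of size less than $\lambda$ followed by a
${<}\kappa_n$-closed one. So $(\lambda^+)^L$ cannot acquire cofinality less than
$\lambda$, and it remains a cardinal. By properness, each countable subset of
$\lambda$ is contained in a countable set of $L$, so thin sets of $L$ stay thin.
By Proposition \ref{thin}(2), $\BC_\lambda$ fails, and
$\lambda=\aleph_\omega$. $\Box$

\subsection{Consistency of $\BC_\lambda$ for $\lambda$ of countable cofinality}

We use Chang's Conjecture $(\lambda^+,\lambda)\changarrow(\aleph_1,\aleph_0)$ in
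the following form: for large $\theta$, each element of $H(\theta)$ belongs to
some $M\prec H(\theta)$ with $M\cap\lambda$ countable and $M\cap\lambda^+$
uncountable.

\begin{lemma}\label{chang}
If $\kappa$ is inaccessible, $\lambda\ge\kappa$ and
$(\lambda^+,\lambda)\changarrow(\aleph_1,\aleph_0)$, then $\poset_\kappa$ forces
$\BC_\lambda$.
\end{lemma}
{\flushleft{\bf Proof:}} Let $p$ force that $\dot x_i$, $i<\lambda^+$, are
distinct functions on $\lambda$. Take $M$ as above containing $\poset_\kappa$,
$p$, $\lambda$ and this sequence of names. By (I5), $\poset_\kappa$ has only
$\kappa$ maximal antichains, so only countably many belong to $M$. Choose a
countable $N\prec M$ containing all of those, as well as $\poset_\kappa$ and $p$.
Let $q\le p$ be $(N,\poset_\kappa)$-generic. Then $q$ forces that the generic
filter meets each maximal antichain of $M$ inside $M$. Hence, for distinct
$i,j\in M\cap\lambda^+$, it forces that the first difference between $\dot x_i$
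and $\dot x_j$ lies in the countable set $M\cap\lambda$. So $q$ forces that the
family is not thin. Apply Theorem \ref{main} and Proposition \ref{thin}(1).
$\Box$

\medskip
The large cardinals enter through the same two theorems as in \cite{GS}. Call
$\kappa$ a \emph{target} of $\mu$ if $\kappa=j(\mu)$ for an embedding $j$
witnessing that $\mu$ is 2-huge. Levinski, Magidor and Shelah \cite{LMS} showed
that after $\mu^{+\omega}$ is collapsed to $\omega$ by finite conditions, each
target $\kappa$ is inaccessible and satisfies
$(\kappa^{+\omega+1},\kappa^{+\omega})\changarrow(\aleph_1,\aleph_0)$. Barbanel,
Di Prisco and Tan \cite{BDT} showed that if $\nu$ is 3-huge, then some $\mu<\nu$
has stationarily many targets below $\nu$.

\begin{corollary}
$\BC_{\aleph_\omega}$ is consistent relative to a 2-huge cardinal. Relative to a
3-huge cardinal, it is consistent that $\BC_\lambda$ holds for a proper class of
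$\lambda$ of countable cofinality.
\end{corollary}
{\flushleft{\bf Proof:}} Let $\mu$ be 2-huge with least target $\kappa$. Collapse
$\mu^{+\omega}$ to $\omega$ and force with $\poset_\kappa$. By Lemma \ref{chang},
$\BC_{\alpha^{+\omega}}$ holds for every target $\alpha$, and
$\kappa^{+\omega}$ has become $\aleph_\omega$. For the second statement, choose
$\mu$ with unboundedly many targets below the 3-huge cardinal $\nu$. Then $\nu$
stays inaccessible, and the $V_\nu$ of the extension is the required model.
$\Box$

\section{Questions}

The continuum is $\aleph_2$ in all the models above, and the method gives no
other value.

\begin{problem}
Does one inaccessible cardinal suffice for the consistency of
$\BC_{\aleph_0}+\BC_{\aleph_1}+2^{\aleph_0}>\aleph_2$?
\end{problem}

\end{document}
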